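\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\lpar}{\mathbin{\bindnasrepma}}
\newcommand{\lcut}{\mathbin{\varobar}}
\newcommand{\lone}{\mathsf{1}}
\newcommand{\lneg}{^{\bot}}
\newcommand{\on}{\mathrel{\vartriangleright}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PN}{\mathbf{PN}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\title{From Parsing to the Free $*$-Autonomous Category}
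\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lamarche and Stra\ss burger showed that their proof nets for multiplicative
linear logic with units form the free strict $*$-autonomous category on a set.
We give a short proof of this theorem. In the first part we replace linking trees by partitions of the leaves, and obtain
sequentialization and cut elimination from parsing. In the second part we
evaluate a net in a category by parsing it. Every parsing step is a
substitution, so the order of the steps is immaterial, and invariance under the
equivalence of nets follows from invariance under cut elimination. The only
theorem we assume is Mac~Lane's coherence theorem for symmetric monoidal categories.
\end{abstract}

\section*{Introduction}

A sequent proof denotes an arrow in a category by a simple recursion. A proof
net forgets the order of the rules, and with it the instructions for computing
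that arrow. Anyone who claims that nets form a free category must therefore show that
nothing of importance was forgotten. For multiplicative linear logic
\cite{Gir87} and $*$-autonomous categories \cite{Bar79} the units add a second
obligation. Each $\bot$ has to be attached somewhere, there is no preferred
place, and a net becomes an equivalence class of graphs. This can hardly be
avoided, since the equivalence is PSPACE-complete \cite{HH16}. The arrow must
then be independent of the representative, and so must cut elimination.

Blute, Cockett, Seely and Trimble \cite{BCST96} met these obligations with
a rewriting theory for two-sided circuits, using the rewiring of Trimble
\cite{Tri94}. Koh and Ong \cite{KO99} used a term calculus. Lamarche and
Stra\ss burger \cite{LS06} recorded axioms and attachments in a \emph{linking
tree}, and proved that the resulting category $\PN(\cA)$ is the free strict
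$*$-autonomous category on the set $\cA$. The closest work to ours, and the
simplest presentation we know, is that of Hughes \cite{Hug05,Hug12}. His nets are functions
on leaves and compose by following paths. He obtains their freeness by comparison with
the circuits of \cite{BCST96}, so a complete proof along his route includes
that theory.

In this paper we prove the theorem of \cite{LS06} from the definitions,
including the facts needed for $\PN(\cA)$ to be a category. No splitting lemma,
empires, or earlier freeness theorem is used. Three observations make the proof
short.
\begin{itemize}
\item A linking tree stands for a set of partitions of the leaves, and cut
elimination on partitions merely merges blocks. This replaces the case analyses
by which \cite{LS06} makes cuts reducible and proves confluence.
\item If proofs are read as multilinear forms with values in $\bot$, every rule
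acts on each of its premises by substitution. Substitutions in different
variables commute. This replaces the calculus of linear distributivities,
including the Two-Tensor Lemma of \cite{LS06}.
\item Two graphs that differ by a rewiring are the normal forms of two graphs
that coincide after one parsing step. So the soundness of rewiring follows from
that of cut elimination.
\end{itemize}

The tools are borrowed. Our partitions and their cut elimination are Hughes's
nets in another notation, and our moves are Trimble's rewirings, several at a
time. Parsing comes from Danos's contractibility \cite{Dan90}, through Lafont
\cite{Laf95} and Guerrini \cite{Gue99}; we use the version with generalized
axioms given by Curien \cite{Cur05}. The symmetric treatment of all conclusions
is that of cyclic operads \cite{GK95} and $*$-polycategories \cite{Hyl02}. Our
contribution is the proof assembled from them by means of the three observations.

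\subsection*{Outline of the paper}

Section~\ref{sec:nets} is combinatorial. It recalls the nets of \cite{LS06},
develops parsing and cut elimination for partitions, and shows that the two
syntaxes agree. Section~\ref{sec:cat} is algebraic. It introduces forms, checks
that $\PN(\cA)$ is $*$-autonomous, and proves freeness (Theorem~\ref{thm:main}).

\section{Multiplicative proof nets with units}\label{sec:nets}

Graphs are undirected and may have loops and parallel edges. We will often use
the following fact: contracting an edge with distinct ends does not change
whether a graph is a tree. Deleting a vertex of degree one is a special case.

\subsection{What are the nets?}

We recall the definitions of \cite{LS06}. \emph{Formulas} are built from
$a,a\lneg$ (for $a\in\cA$), $\lone$ and $\bot$ with $\otimes$ and $\lpar$. Negation
is the involution that exchanges $a$ with $a\lneg$ and $\lone$ with $\bot$, and satisfies
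$(A\otimes B)\lneg=B\lneg\lpar A\lneg$. A \emph{sequent} is a finite list of
formulas and \emph{cuts} $A\lcut A\lneg$, seen as a forest. The members that are
not cuts are its \emph{conclusions}. We always distinguish occurrences, so we can
ignore the order of the list and of the two sides of a cut.

\emph{Linkings} are the trees given by
\[
L\;::=\;\lone\mid a\otimes a\lneg\mid a\lneg\otimes a\mid
\bot\otimes L\mid L\otimes\bot\mid L\lpar L .
\]
Those of the first three kinds are \emph{axioms}. A \emph{pre-proof graph}
$P\on\Gamma$ is a linking $P$ and a sequent $\Gamma$ glued along a common set of
leaves. A \emph{switching} keeps, at each $\lpar$-node, just one of the two edges
to its children. The graph is \emph{correct} if all its switchings are trees.

Let $\sim$ be the equivalence generated by the following replacements inside $P$:
\begin{gather*}
\text{(E1)}\ \ Q\lpar R\sim R\lpar Q\qquad
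\text{(E2)}\ \ (Q\lpar R)\lpar S\sim Q\lpar(R\lpar S)\qquad
\text{(E3)}\ \ Q\otimes R\sim R\otimes Q\\
\text{(E4)}\ \ \bot_i\otimes(Q\otimes\bot_j)\sim(\bot_i\otimes Q)\otimes\bot_j\qquad
\text{(E5)}\ \ Q\lpar(R\otimes\bot)\sim(Q\lpar R)\otimes\bot .
\end{gather*}
Equation (E5) has a side condition $(*)$: in every switching of the left side,
once the edge from the displayed $\bot$ to its parent in $P$ is removed, this $\bot$ is
connected to no node of $Q$. A \emph{proof net} is the class of a correct graph.

Finally, there are three reductions:
\[
\begin{array}{lrcl}
\text{(R1)}&P\on(A\otimes B)\lcut(B\lneg\lpar A\lneg),\Gamma&\to&
  P\on A\lcut A\lneg,B\lcut B\lneg,\Gamma\\[.5ex]
\text{(R2)}&P\{(a_h\lneg\otimes a_i)\lpar(a_j\lneg\otimes a_k)\}\on a_i\lcut a_j\lneg,\Gamma&\to&
  P\{a_h\lneg\otimes a_k\}\on\Gamma\\[.5ex]
\text{(R3)}&P\{(Q\otimes\bot_i)\lpar\lone_j\}\on\bot_i\lcut\lone_j,\Gamma&\to&
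  P\{Q\}\on\Gamma .
\end{array}
\]
One net reduces to another if some representatives do. Composition in
$\PN(\cA)$ is defined by reduction to a cut-free net, so our first task is to
show that this net exists and is unique.

\subsection{Parsing}

\begin{definition}
A \emph{structure} consists of a sequent and finitely many further vertices,
called \emph{blocks}, with every leaf joined to exactly one block. The formula
trees may be pruned, so that a leaf can carry any formula. We identify a block
with its set of leaves. Switchings and correctness are defined as above.

A \emph{parsing step} takes place at an inner node whose children $A,B$ are
leaves. It consumes one block, or two distinct blocks, and produces one:
\[
\begin{array}{lrcl}
(\lpar)&X\cup\{A,B\}&\leadsto&X\cup\{A\lpar B\}\\
(\otimes)&X\cup\{A\},\ \ Y\cup\{B\}&\leadsto&X\cup Y\cup\{A\otimes B\}\\
(\lcut)&X\cup\{A\},\ \ Y\cup\{A\lneg\}&\leadsto&X\cup Y .
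\end{array}
\]
The two children disappear. The node becomes a leaf, or disappears if it is a cut.
\end{definition}

A step changes each switching only by contractions. Hence
\begin{equation}\label{eq:reflect}
\text{a structure is correct before a parsing step if and only if it is correct after it.}
\end{equation}
Each block that appears in a sequence of steps has a \emph{history}, which consists of the
initial blocks merged into it and the steps that produced it. Coexisting blocks
have disjoint histories. Since a step concerns only the blocks it consumes, a
history can be carried out on its own.

\begin{observation}\label{obs:K}
Let $T$ be a switching of a correct structure or pre-proof graph, let $p$ be a
$\lpar$-node, and let $d_p$ be the edge from $p$ to a child that $T$ keeps. Write
$K(T,p)$ for the component of $T-d_p$ that does not contain $p$. It contains
both children of $p$, since otherwise changing the switch at $p$ would disconnect
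the graph. So changing that switch only reattaches $K(T,p)$ to $p$ by another edge.
\end{observation}

The next lemma is known \cite{Dan90,Cur05}. We include a short proof.

\begin{lemma}\label{lem:progress}
Every correct structure with an inner node admits a parsing step.
\end{lemma}

\begin{proof}
If both children of a $\otimes$- or $\lcut$-node are leaves, they lie in distinct
blocks by acyclicity, and we are done. Otherwise, from any inner node we can reach
a $\lpar$-node by repeatedly passing from a $\otimes$- or $\lcut$-node to one of
its children.

Choose $T$ and $p$ so that $K=K(T,p)$ has as few vertices as possible, and consider the
path in $K$ between the children of $p$. Suppose that it contains an inner node
$n$. From $n$ we reach a $\lpar$-node $q$ as above, possibly $q=n$. Then $q$
lies in $K$, and removing $d_q$ divides $K$ into a part $K''$ containing $q$ and
$n$, and a part $K'$. The path is not contained in $K'$, so one of its ends lies
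in $K''$. Let $T'$ be $T$ with $p$ switched to that end. Then $K(T',q)=K'$, which is
smaller than $K$, a contradiction.

So the path contains only leaves and blocks. As a leaf is joined to just one
block, the children of $p$ are leaves in the same block.
\end{proof}

Thus any sequence of steps from a correct structure extends to a
\emph{complete parsing}, which leaves no inner node. By connectedness it ends with a single block,
the set of conclusions. The history of that block is a derivation from the initial blocks by the
$\lpar$-, $\otimes$- and cut rules of the sequent calculus. This is
sequentialization.

\subsection{Block nets and cut elimination}

\begin{definition}
A \emph{block graph} is an unpruned structure in which every block consists of
one axiom, $\{\lone\}$ or $\{a,a\lneg\}$, and any number of $\bot$s. Two
correct block graphs on $\Gamma$ are related by a \emph{move} if one has blocks
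$X\cup U,\,Y$ where the other has $X,\,Y\cup U$, for a set $U$ of $\bot$s, and
their remaining blocks agree. A \emph{block net} is a class of correct block
graphs under the equivalence generated by moves. We write $N(\Gamma)$ for the set
of block nets on $\Gamma$.
\end{definition}

The $\lpar$-rule acts on block graphs by keeping the blocks, and the $\otimes$-
and cut rules act by taking the blocks of both premises. These operations clearly preserve
correctness and respect moves.

To \emph{reduce} a compound cut in a block graph, change the sequent as in (R1)
and keep the blocks. To reduce a cut between two leaves, perform the parsing step
at that cut. In a correct graph this step is possible by acyclicity, and the
merged block again consists of one axiom and some $\bot$s.

\begin{lemma}\label{lem:redex}
Let $\beta'$ be obtained from a correct block graph $\beta$ by reducing a cut
$(A\otimes B)\lcut(B\lneg\lpar A\lneg)$. There is a sequence of parsing steps,
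applicable to both graphs, that produces three distinct blocks $X\ni A$, $Y\ni B$ and
$Z\ni B\lneg,A\lneg$.
\end{lemma}

\begin{proof}
In a complete parsing of $\beta$, let $X,Y$ be the blocks consumed at
$A\otimes B$, and $Z$ the block consumed at $B\lneg\lpar A\lneg$. The step at the
cut consumes two distinct blocks, one descending from $X$ and $Y$ and the other
from $Z$. So the histories of $X,Y,Z$ are pairwise disjoint, and none of them has a
step at one of these three nodes. Carry out the three histories.
\end{proof}

After this sequence, parsing the three nodes in $\beta$ gives the same structure as
parsing the two new cuts in $\beta'$. By \eqref{eq:reflect}, reductions of both kinds
therefore preserve correctness.

\begin{proposition}\label{prop:nf}
Every correct block graph reduces to a unique cut-free one. This normal form respects moves.
\end{proposition}

\begin{proof}
Every cut can be reduced, and each reduction decreases the number of nodes. Call
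corresponding leaves of $A$ and $A\lneg$ \emph{mirror leaves}. Consider the
equivalence on leaves generated by the blocks and the pairs of mirror leaves of
cuts. A reduction does not change it on the leaves that remain. So the blocks of
any normal form are its classes, restricted to the leaves outside the cuts.

Now reduce the same cut on both sides of a move from $X\cup U,\,Y$ to
$X,\,Y\cup U$. If the cut is compound or has no leaf in $U$, the results are equal or
differ by a move of $U$. Otherwise the cut is $\bot_i\lcut\lone_j$ with
$\bot_i\in U$. As both graphs are acyclic, $\lone_j$ lies in a third block
$\{\lone_j\}\cup V$. The results then differ by a move of
$(U\setminus\{\bot_i\})\cup V$ from $X$ to $Y$.
\end{proof}

\subsection{From linking trees to blocks}

The \emph{scope} of a $\bot$ in a linking is the set of axioms in its sibling
subtree. A \emph{resolution} of $P\on\Gamma$ is a block graph on $\Gamma$ with the
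axioms of $P$, in which each $\bot$ is put with some axiom in its scope. For example,
$(\lone_1\lpar\lone_2)\otimes\bot\on\lone_1\otimes\lone_2,\bot$ has two resolutions.

For a set $U$ of $\bot$s, let $L\otimes U$ be $L$ tensored with the members of
$U$ one after another. For a block $X$, let $\hat X$ be its axiom tensored in this way with its
$\bot$s. For a block graph $\beta$ on $\Gamma$, let $\hat\beta$ be the pre-proof graph on
$\Gamma$ whose linking is the $\lpar$ of all the $\hat X$. It is determined up to
(E1)--(E4), and $\beta$ is its only resolution.

\begin{observation}\label{obs:follow}
In a switching of $P\on\Gamma$, each inner node of $P$ outside the axioms is joined
to exactly one child that is a linking. Following these edges from the parent of
each $\bot$ leads to an axiom, and so selects a resolution. Contracting these
edges gives a switching of that resolution, up to contraction of the edge between each
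$\lone$ and its block. In particular, $\hat\beta$ is correct if and only if $\beta$ is.
\end{observation}

\begin{lemma}\label{lem:side}
If the right side of \textup{(E5)} is correct, then $(*)$ holds. Moreover, $\sim$
preserves correctness.
\end{lemma}

\begin{proof}
The two sides of each of (E1)--(E4) have the same switchings up to contraction. For
(E5), let $n$ be the displayed $\otimes$-node and $d$ its edge to $\bot$. Take
corresponding switchings of the two sides, remove $d$, and contract $n$ into its
other child. This gives the same graph $H$ on both sides. The left switching is
a tree exactly when $H$ is a forest with two components that separate $\bot$ from
the root of $R$. The same holds on the right with the root of $Q\lpar R$.

Suppose the left side is correct and $(*)$ holds. Then $\bot$ is separated from the
roots of $Q$ and $R$, one of which is adjacent to the root of $Q\lpar R$. So the
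right side is correct.

Suppose the right side is correct. It suffices to show that, for each of its switchings
$T$, every node $v$ of $Q\lpar R$ is connected to $n$ in $T-d$; this gives both
$(*)$ and the correctness of the left side. Walk from $n$ to $v$ in the linking,
turning each switch towards $v$ on reaching it. When we reach a $\lpar$-node $q$,
it is joined to $n$ by the walk, so $n\notin K(T,q)$ for the current $T$. By
Observation~\ref{obs:K}, turning $q$ does not change the vertex sets of the components of
$T-d$. At the end $v$ is connected to $n$, so it was connected to $n$ at the start.
\end{proof}

\begin{lemma}\label{lem:res}
The graph $P\on\Gamma$ is correct if and only if all its resolutions $\beta$ are, and it is
then equivalent to each $\hat\beta$.
\end{lemma}

\begin{proof}
The ``if'' part follows from Observation~\ref{obs:follow}. Let $P\on\Gamma$ be correct
and let $\beta$ be a resolution. Push each $\bot$ in turn to the axiom that $\beta$
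assigns to it, past other $\bot$s by (E3) and (E4), and past $\lpar$-nodes by
(E1), (E3) and (E5) from right to left. Lemma~\ref{lem:side} permits these steps,
and they do not change the scopes of the other $\bot$s. We arrive at $\hat\beta$. So
$\hat\beta$ is correct, and hence so is $\beta$.
\end{proof}

\begin{theorem}\label{thm:same}
Taking resolutions is a bijection from proof nets on $\Gamma$ to $N(\Gamma)$.
Reduction of proof nets terminates, and its only normal form is the cut-free net
given by Proposition~\ref{prop:nf}.
\end{theorem}

\begin{proof}
Any two resolutions of a correct graph are connected by moves: reassign one $\bot$ at a
time, which is allowed by Lemma~\ref{lem:res}. The two sides of each of (E1)--(E5)
have a common resolution, since each scope on the left is contained in the
corresponding scope on the right. So the map is well defined.

For the inverse, and again below, we use linkings of the shape
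\begin{equation}\label{eq:M}
\bigl((\hat X\lpar\hat Y)\otimes U\bigr)\lpar\hat Z_1\lpar\cdots\lpar\hat Z_k .
\end{equation}
Let $\beta$ and $\beta'$ differ by a move of $U$ between $X$ and $Y$, with remaining blocks
$Z_i$. Every switching of \eqref{eq:M} selects $\beta$ or $\beta'$, so the graph is correct by
Observation~\ref{obs:follow}. By Lemma~\ref{lem:res},
$\hat\beta\sim\hat\beta'$. Thus $\beta\mapsto\hat\beta$ is defined on nets, and
it is inverse to taking resolutions by the same lemma.

Next let a correct graph $P\on\Gamma$ reduce to $P'\on\Gamma'$. Every resolution of
$P'$ is the reduct of a resolution of $P$. For (R1), keep the blocks. For
(R2), give the $\bot$s of the axiom $a_h\lneg\otimes a_k$ to $a_h\lneg\otimes a_i$. For (R3),
put $\bot_i$ with any axiom of $Q$ and leave $\lone_j$ alone in its block. Hence
$P'\on\Gamma'$ is correct, and the two block nets have the same normal form.

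Reduction shrinks the sequent, so it remains to see that every cut is reducible
in some representative. This is trivial for a compound cut. For a cut between
leaves, take a resolution $\beta$ and the two blocks that meet the cut. Let $U$ be the
set of their $\bot$s that are not in this cut, and let $X,Y$ be what remains of them. Form
\eqref{eq:M}. Its resolutions include $\beta$, and they all become equal when the
cut is parsed. So they are all correct by \eqref{eq:reflect}, and \eqref{eq:M}
represents our net. Up to (E1) and (E3), its subtree $\hat X\lpar\hat Y$ is the one
required by (R2) or (R3).
\end{proof}

From now on we identify proof nets with block nets.

\section{$*$-Autonomous categories}\label{sec:cat}

We use Mac~Lane's theorem \cite{Mac63} in the following form. A \emph{word} in
$A_1,\dots,A_n$ is a tensor product in which each $A_i$ is used once, in any order and
bracketing, with any number of extra factors $\lone$. In a symmetric monoidal
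category, any two words in the same family are related by exactly one
\emph{coherence isomorphism}, that is, one arrow built formally from $\alpha,\lambda,\rho,\sigma$, their
inverses and identities by $\otimes$ and $\circ$, matching the factors by their indices.

We may therefore write an arrow out of a tensor product as a function of one
variable for each factor. An expression in which each variable occurs once
denotes the evident composite. A variable of type $\lone$ may also be left unused, and we then
call it a \emph{dummy}.

\subsection{Definitions and forms}

\begin{definition}\label{def:star}
A \emph{strict $*$-autonomous category} is a symmetric monoidal category $\CC$
with an involution $A\mapsto A\lneg$ on objects and arrows
$e_A\colon A\lneg\otimes A\to\bot$, where $\bot=\lone\lneg$, such that
\begin{itemize}
\item[(S1)] $g\mapsto e_A\circ(g\otimes\id_A)$ is a bijection
$\Hom(X,A\lneg)\to\Hom(X\otimes A,\bot)$ for all $X$ and $A$;
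\item[(S2)] $e_{A\lneg}=e_A\circ\sigma$ and $e_\lone=\rho_\bot$.
\end{itemize}
A functor \emph{preserves the structure} if it strictly preserves the symmetric
monoidal structure, the involution and $e$.
\end{definition}

The monoidal structure need not be strict. The first equation of (S2) says that
the canonical arrow $A\to A^{\bot\bot}$ is the identity. Writing $\pair yx$ for
$e_A(y,x)$, we can state (S2) as $\pair xy=\pair yx$, and $\pair xu=x$ for $u$ of type $\lone$.
Negation extends to arrows by $\pair{f\lneg(y)}{x}=\pair{y}{f(x)}$. With
$A\lpar B=(B\lneg\otimes A\lneg)\lneg$, two uses of (S1) give currying:
\begin{equation}\label{eq:curry}
\Hom(A\otimes B,C)\;\cong\;\Hom(A\otimes B\otimes C\lneg,\bot)\;\cong\;\Hom(A,C\lpar B\lneg).
\end{equation}
Conversely, $e_A$ is the uncurrying of $\rho_A\lneg\colon A\lneg\to\bot\lpar A\lneg$.
So preserving $e$ amounts to preserving the negation functor and currying.

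\begin{remark}
In \cite[Definition~2.1.5]{LS06} the negation functor and currying are the
primitive data. If $e$ is recovered from them as above, naturality gives (S1) and the
formula for $f\lneg$. Condition (S2), and the condition that currying is the composite
\eqref{eq:curry}, express the compatibility of these data, which is left implicit
there. Making them explicit loses no generality. They are equations between
structural arrows in at most two object variables (by naturality, the condition on currying need only be
tested on the evaluation arrow). We will see that they hold for proof nets. So they hold in any $\CC$ that
receives the functors of Theorem~\ref{thm:main}.
\end{remark}

A \emph{form} on a finite family $\Gamma$ of objects is an arrow
$\bigotimes_{A\in\Gamma}A\lneg\to\bot$. It has one variable, of type $A\lneg$, for
each member $A$. By (S1), a form $f$ on $\Gamma,A$ determines a unique arrow $f_A$
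with target $A$ such that
\[
f(\gamma,x)=\pair{f_A(\gamma)}{x},
\]
where $\gamma$ lists the variables of $\Gamma$. There is an operation on forms for each parsing step.
\begin{itemize}
\item[$(\lpar)$] A form on $\Gamma,A,B$ becomes a form on $\Gamma,A\lpar B$ by
grouping two variables into one, since $(A\lpar B)\lneg=B\lneg\otimes A\lneg$.
\item[$(\otimes)$] Forms $f$ on $\Gamma,A$ and $g$ on $\Delta,B$ give the form
$\pair{f_A(\gamma)\otimes g_B(\delta)}{z}$ on $\Gamma,\Delta,A\otimes B$.
\item[$(\lcut)$] Forms $f$ on $\Gamma,A$ and $g$ on $\Delta,A\lneg$ give the following form on $\Gamma,\Delta$:
\begin{equation}\label{eq:cut}
\pair{f_A(\gamma)}{g_{A\lneg}(\delta)}\;=\;f(\gamma,g_{A\lneg}(\delta))\;=\;g(\delta,f_A(\gamma)).
\end{equation}
\end{itemize}

\begin{lemma}[Substitution Lemma]\label{lem:subst}
Each of these operations acts on each of its arguments $f$ as
$f\mapsto f\circ(\id\otimes s)$. Here $s$ is substituted for the variables of $f$
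that the operation consumes, and it depends only on the objects $A,B$ and on the other argument, if there is one.
\end{lemma}

\begin{proof}
For $(\lpar)$, take an identity for $s$. In the other cases the result has the shape
$t(f_A(\gamma),w)$, where $t\colon A\otimes W\to\bot$ involves neither $f$ nor
$\Gamma$. By (S1) and (S2), $t(u,w)=\pair{u}{s(w)}$ for some $s\colon W\to A\lneg$. So the result is
$\pair{f_A(\gamma)}{s(w)}=f(\gamma,s(w))$. The same argument applies to $g$.
\end{proof}

\subsection{The category of proof nets}\label{sec:PN}

The objects of $\PN(\cA)$ are the formulas, and $\Hom(A,B)=N(A\lneg,B)$. To compose,
apply the cut rule and normalize. The blocks of $\id_A$ are the pairs of mirror leaves.
Composition is well defined and associative by Proposition~\ref{prop:nf}. The identity laws, and
all composites below, are read off from the description of normal forms in its proof.

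\begin{proposition}
$\PN(\cA)$ is a strict $*$-autonomous category.
\end{proposition}

\begin{proof}
A root $\lpar$ or $\bot$ has degree one in every switching, so it has no effect on
correctness. In particular a conclusion $\bot$ can be put in any block, and
all choices are related by moves. Thus $N(\Gamma,A\lpar B)=N(\Gamma,A,B)$ and
$N(\Gamma,\bot)\cong N(\Gamma)$. For a word $W$ in $A_1,\dots,A_n$ this gives
\[
\Hom(W,B)\cong N(A_1\lneg,\dots,A_n\lneg,B),\qquad
\Hom(W,\bot)\cong N(A_1\lneg,\dots,A_n\lneg).
\]
We call the arrows that correspond to a net in these ways its \emph{readings}.

Take arrows $f_i\colon A_i\to B_i$, a word $W$ in the $A_i$ and a word $W'$ in the $B_i$.
The $\otimes$-rule gives a net on $A_1\lneg,\dots,A_n\lneg,W'$ with the blocks of
all the $f_i$ and one block $\{\lone\}$ for each extra factor of $W'$. Let
$[f_i]\colon W\to W'$ be its reading. Then
\begin{equation}\label{eq:words}
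[g_i]\circ[f_i]=[g_i\circ f_i].
\end{equation}
Indeed, the cut joins $f_i$ to $g_i$ along $B_i$, each extra $\lone$ of the middle word cancels
its mirror $\bot$, and the position of the extra $\bot$s of the source does not matter.

Put $f\otimes g=[f,g]$, and let $\alpha,\lambda,\rho,\sigma$ be the arrows
$[\id_{A_i}]$ between the appropriate words. By \eqref{eq:words}, $\otimes$ is a functor and
these arrows are natural isomorphisms. Every edge in a diagram of the axioms for a
symmetric monoidal category has the form $[\id_{A_i}]$, so these diagrams commute, again by \eqref{eq:words}.

Let $e_A\colon A\lneg\otimes A\to\bot$ be the reading of $\id_A$. For
$g\colon X\to A\lneg$, the composite $e_A\circ(g\otimes\id_A)$ is the reading
$X\otimes A\to\bot$ of $g$, which proves (S1). Precomposing a reading with $[\id_{A_i}]$
gives a reading of the same net, so $e_A\circ\sigma=e_{A\lneg}$. Finally
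$e_\lone=\rho_\bot$, because their sequent has only one axiom and hence only one block graph.
\end{proof}

This is the structure defined in \cite{LS06}. There, tensor and cut use the linking
$P\lpar Q$, whose resolutions are the unions of those of $P$ and $Q$. The linkings of
$\id,\alpha,\lambda,\rho,\sigma$ resolve into mirror pairs, with one more $\bot$ for
$\lambda$ and $\rho$. Negation and currying keep the linking there, and by the last paragraph
of the proof they keep the blocks here. That paragraph also shows the following.

\begin{observation}\label{obs:readings}
Any two readings of a net are obtained from each other by the bijections (S1) and
precomposition with coherence isomorphisms.
\end{observation}

\subsection{Freeness}

We can now prove Theorem~2.3.1 of \cite{LS06}.

\begin{theorem}\label{thm:main}
Let $\CC$ be a strict $*$-autonomous category. Every map $G^\circ$ from $\cA$ to the
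objects of $\CC$ extends to exactly one functor $G\colon\PN(\cA)\to\CC$ that
preserves the structure.
\end{theorem}

On objects $G$ is forced, by recursion on formulas, and it satisfies $G(A\lneg)=G(A)\lneg$. We
write $A$ for $G(A)$.

A \emph{labelled structure} carries on each block a form on the leaves of that
block. A parsing step labels the block it produces by the corresponding operation on forms.

\begin{lemma}\label{lem:value}
All complete parsings of a correct labelled structure end with the same form.
\end{lemma}

\begin{proof}
Let steps be possible at two different nodes. Each remains possible after the
other, since blocks are never split, and acyclicity keeps the children of a
$\otimes$- or $\lcut$-node in distinct blocks. We claim that the two orders give the same
labelled structure. This is clear if the steps consume no common block. They
cannot consume two common blocks, for that would give a cycle. If they share one
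block, labelled $f$, then by Lemma~\ref{lem:subst} they substitute arrows $s$
and $s'$ for different variables of $f$, and both orders give
$f\circ(\id\otimes s\otimes s')$.

Since the common result has a complete parsing by Lemma~\ref{lem:progress}, the
statement follows by induction on the number of inner nodes.
\end{proof}

Call this form the \emph{value} of the structure. Parsing steps do not change it.
A block graph has a \emph{standard labelling}: a block with axiom $\{a,a\lneg\}$
gets $\pair yx$, a block with axiom $\{\lone\}$ gets $\id_\bot\colon\lone\lneg\to\bot$, and
the variables of all $\bot$s, which have type $\lone$, are dummies. Let $\val\beta$
be the resulting value of a correct block graph $\beta$. By (S2),
\begin{equation}\label{eq:one}
\text{if $g$ is the standard label of a block with axiom $\{\lone\}$, then $g_\lone$ is a coherence isomorphism.}
\end{equation}

\begin{lemma}\label{lem:cutinv}
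If a correct block graph $\beta$ reduces to $\beta'$, then $\val\beta=\val{\beta'}$.
\end{lemma}

\begin{proof}
Reducing a cut between leaves is a parsing step, so we need only see that it
produces the standard label. Let $f$ be the label on the side of $a$ or $\bot$,
and $g$ the other label. By \eqref{eq:cut} the step substitutes $g_{a\lneg}$ or $g_\lone$ into
$f$. The first is an identity with some dummies, and by \eqref{eq:one} the second
replaces a dummy by dummies. In both cases the result is standard.

For a compound cut, apply the steps of Lemma~\ref{lem:redex} to both graphs. Let
$f,g,h$ be the labels of $X,Y,Z$. By \eqref{eq:cut}, parsing the two new cuts of
$\beta'$ substitutes $f_A(\gamma)$ and $g_B(\delta)$ for two variables of $h$. Parsing the
three nodes of $\beta$ groups these two variables into one, and substitutes
$f_A(\gamma)\otimes g_B(\delta)$ for it. The labelled structures obtained are the same.
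\end{proof}

\begin{lemma}\label{lem:moveinv}
If $\beta_1$ and $\beta_2$ are related by a move, then $\val{\beta_1}=\val{\beta_2}$.
\end{lemma}

\begin{proof}
Let $\beta_1$ have blocks $X\cup U,\,Y$ where $\beta_2$ has $X,\,Y\cup U$. Add the cut
$(\bot_1\lpar\bot_2)\lcut(\lone_2\otimes\lone_1)$ to the sequent, and replace these
two blocks by four:
\[
\begin{array}{lllll}
\beta_1^+:\quad&X\cup\{\bot_1\},&Y\cup\{\bot_2\},&\{\lone_1\}\cup U,&\{\lone_2\};\\[.5ex]
\beta_2^+:\quad&X\cup\{\bot_1\},&Y\cup\{\bot_2\},&\{\lone_1\},&\{\lone_2\}\cup U.
\end{array}
\]
Both graphs are correct, because a switching in which the new $\lpar$ chooses
$\bot_i$ contracts to a switching of $\beta_i$. Parsing $\lone_2\otimes\lone_1$ turns
them into the same structure, with the same labels by \eqref{eq:one}. Eliminating the new cut turns
$\beta_i^+$ into $\beta_i$. So Lemma~\ref{lem:cutinv} gives
$\val{\beta_1}=\val{\beta_1^+}=\val{\beta_2^+}=\val{\beta_2}$.
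\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:moveinv} every net $\pi$ has a value $\val\pi$. The $\lpar$-, $\otimes$- and cut
rules act on values by the three operations on forms, as we see by parsing the
premises first. Adding a conclusion $\bot$ adds a dummy, since no step substitutes for its variable.

For $f\colon A\to B$ put $G(f)=\val f_B$, so that $\val f(x,y)=\pair{Gf(x)}{y}$.
Using Lemma~\ref{lem:cutinv} and \eqref{eq:cut} in the first line, we have
\begin{align*}
\val{g\circ f}(x,z)&=\val g(Gf(x),z)=\pair{Gg(Gf(x))}{z},\\
\val{f\otimes g}(x\otimes x',z)&=\pair{Gf(x)\otimes Gg(x')}{z},\\
\val{f\lneg}(y,x)&=\val f(x,y)=\pair{(Gf)\lneg(y)}{x}.
\end{align*}
So $G$ preserves composition, tensor and negation. It preserves $\id_a$ and
$\id_\lone$ by the choice of standard labels and (S2). It therefore preserves all identities,
which are built from these by tensor and negation.

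If $h$ is a reading of $\pi$, then $G(h)$ is $\val\pi_B$ or $\val\pi$, according to the kind of
reading, with its variables arranged as in the source word. Each of
$\alpha,\lambda,\rho,\sigma$ is a reading of the same net as the identity of its target, so
$G$ sends it to the corresponding coherence isomorphism. Likewise
$G(e_A)=\val{\id_A}=e_A$. Thus $G$ preserves the structure.

For uniqueness, let $H$ be another such functor. It agrees with $G$ on objects and on
coherence isomorphisms. By Observation~\ref{obs:readings}, if $G$ and $H$ agree on one
reading of a net, then they agree on all of them. By sequentialization, every cut-free net is
built from single blocks by the $\lpar$- and $\otimes$-rules. A single block has a reading
$a\otimes\lone\otimes\dots\otimes\lone\to a$ or $\lone\otimes\dots\otimes\lone\to\lone$, which is
a coherence isomorphism. The premise and the conclusion of a $\lpar$-rule have a common reading with
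target $\bot$. The conclusion of a $\otimes$-rule has a reading that is the tensor
product of readings of its premises. By induction, $G=H$.
\end{proof}

\section{Conclusion}

The freeness of $\PN(\cA)$ rests on one combinatorial fact, that parsing never
gets stuck (Lemma~\ref{lem:progress}), and one algebraic fact, that its steps are
substitutions (Lemma~\ref{lem:subst}). The equivalence on nets, hard as it is to
decide, is shown to be sound by a single auxiliary cut. Like \cite{LS06}, we have treated a
strict double negation; its relation to the non-strict free category is settled in \cite{CHS06}.

We have not investigated two natural extensions.
\begin{itemize}
\item With the Mix rule, switchings need not be connected. Observation~\ref{obs:K}
then fails, and parsing needs a further step.
\item In cyclic linear logic, the blocks would have to be cyclically ordered, and the
cut added in Lemma~\ref{lem:moveinv} would have to respect planarity.
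\end{itemize}

\end{document}
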